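# A short proof of the structure theorem for logarithmic de Rham–Witt sheaves with zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Ren described the logarithmic de Rham–Witt sheaf with zeros along an effective divisor with normal crossing support in terms of dlog symbols. We give a short proof of this description in full generality. The main step removes one variable at a time, using the $p$-curvature of a rank one connection and an Artin–Schreier equation. It takes place in the henselian local ring and stops after $\dim X$ steps. Completion, Artin approximation and duality are not needed.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a smooth $k$-scheme of pure dimension $N$. Let $D=\sum_\alpha r_\alpha\mathfrak D_\alpha$ be an effective divisor with simple normal crossing support and irreducible components $\mathfrak D_\alpha$. On $X_{\rm Nis}$ put

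$$W_n\Omega^q_{X,\log}=\ker\Big(W_n\Omega^q_X\xrightarrow{C^{-1}-1}W_n\Omega^q_X/dV^{n-1}\Omega_X^{q-1}\Big),$$

where $C^{-1}$ means "lift to level $n+1$ and apply $F$". Following Ren and Rülling [RR], put

$$W_n\Omega^q_{(X,-D),\log}=W_n\Omega^q_{X,\log}\cap\ker\Big(W_n\Omega^q_X\to\bigoplus_\alpha W_n\Omega^q_{r_\alpha\mathfrak D_\alpha}\Big).$$

For $i\ge0$, let $j_i:U_i\hookrightarrow X$ be the complement of those $\mathfrak D_\alpha$ with $p^{i+1}\nmid r_\alpha$. For $i<n$ this is the open set $X\setminus\underline D_i$ of [Re].

**Theorem** (Ren [Re, Theorems 1.1 and 2.9]). *For all $n,q\ge1$ we have, on $X_{\rm Nis}$,*

$$W_n\Omega^q_{(X,-D),\log}=\sum_{i=0}^{n-1}p^i\operatorname{dlog}\Big(\ker\big(\mathcal O_X^\times\to\mathcal O^\times_{\lceil D/p^i\rceil}\big)\otimes\big(j_{i*}\mathcal O_{U_i}^\times\big)^{\otimes(q-1)}\Big),$$

*where $\operatorname{dlog}(a_1\otimes\dots\otimes a_q)=\operatorname{dlog}[a_1]\cdots\operatorname{dlog}[a_q]$. In particular, restriction from level $n+1$ to level $n$ is surjective on these sheaves.*

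### Previous work

The case $D=0$ goes back to Kato [K]; see also [M, Theorem 1.2]. Jannsen, Saito and Zhao [JSZ, Theorem 1.2.1] treated $n=1$ with logarithmic poles along every component of $D$. Following Kato, they pass to a power series ring by Artin approximation and compute the graded pieces of a filtration.

The only proof of the general theorem that I know is Ren's, which extends this method. It computes the graded pieces in seven cases, corrects their representatives in five cases, and forms infinite products [Re, §3]. It also relies on structural results from [RR]. Among them is the Cohen–Macaulay property of the de Rham–Witt sheaves with zeros, which is deduced from the duality theorem of that paper.

### What is new

The theorem is Ren's, and the contribution here is the proof.

* Lemma 2 and Proposition 3 replace the whole computation of [Re, §3]. They use no filtration, case distinction or limit process. They apply to any proper ideal stable under the logarithmic coordinate derivations.
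* Lemma 5, a direct calculation with Witt vectors, replaces all input from [RR].
* The argument works at every point of $X$. This matters because the closed points do not form a conservative family for the Nisnevich topology.
* At points of $D$ we obtain a normal form with at most $n\binom N{q-1}$ terms, in which the last $q-1$ entries of each symbol are fixed in advance (formula (5)).

No result of [Re], [RR] or [JSZ] is used. The results we quote are listed in §2. They are classical, and none of them concerns logarithmic forms with zeros.

Several ideas are borrowed. Lemma 2 is a variant of the Jacobson–Cartier criterion for logarithmic derivatives, and its proof uses the projector from Cartier descent [Ka, §5]. Derivations with $\theta^p=\theta$ also drive Kato's argument for fields [K]. The use of $1+t$ as a coordinate and the final induction on $n$ are as in [Re], which adapts that induction from [JSZ].

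## 2. Classical input

Fix any point $P\in X$. Let $A=\mathcal O^h_{X,P}$, with maximal ideal $\mathfrak m$ and fraction field $K$.

**(F1) Formal properties** [I, I.1–2]. The algebra $W_n\Omega^*$ is strictly graded commutative, and

$$VF=p,\qquad V(\xi)\eta=V(\xi F\eta),\qquad F[a]=[a]^p,\qquad F\operatorname{dlog}[a]=\operatorname{dlog}[a],$$

with $a$ invertible in the last formula. For $f\in A$ put

$$\mathcal N_n(f)=\ker\big(W_n\Omega^*_A\to W_n\Omega^*_{A/f}\big).$$

These ideals are stable under $d$, $V$ and restriction. The ideal $\mathcal N_n(f)$ is generated by the elements $V^s[fc]$ and $dV^s[fc]$ with $c\in A$ and $0\le s<n$.

Indeed, these elements generate the differential graded ideal generated by $W_n(fA)$. The latter ideals are stable under restriction, and under $V$ because $V(a\,db_1\cdots db_q)=Va\,dVb_1\cdots dVb_q$. So the quotient has the universal property of $W_\bullet\Omega^*_{A/f}$.

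**(F2) Illusie's structure theorem** [I, 0.2.2, I.3.4, I.3.9, I.3.11]. On a smooth $k$-scheme, the map $\underline p^s:\Omega^q\to W_{s+1}\Omega^q$ given by "lift and multiply by $p^s$" is well defined and injective. Let $B_s^q\subset Z_s^q\subset\Omega^q$ be the higher boundaries and cycles. Then $Z^q_s=F^sW_{s+1}\Omega^q$, and there is an exact sequence

$$0\to\Omega^q/B_s^q\xrightarrow{V^s}\ker\big(W_{s+1}\Omega^q\to W_s\Omega^q\big)\to\Omega^{q-1}/Z_s^{q-1}\to0 .$$

Its outer terms are locally free when $\mathcal O$ acts through a power of Frobenius. These statements pass to $A$ and $K$ by filtered colimits.

**(F3) Change of level** [CSS, §1.4, Lemmes 2 and 3]. The sequence

$$0\to\Omega^q_{X,\log}\xrightarrow{\underline p^{n-1}}W_n\Omega^q_{X,\log}\to W_{n-1}\Omega^q_{X,\log}$$

is exact in the étale topology. It is therefore exact on sections and on Nisnevich stalks.

**(F4) Kato's theorem for fields** ([K, Proposition 1], [BK, Theorem 2.1]). For a field $L$ of characteristic $p$, the group $\Omega^q_{L,\log}$ is generated by the forms $\operatorname{dlog}a_1\wedge\dots\wedge\operatorname{dlog}a_q$ with $a_j\in L^\times$.

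We use (F4) only at points outside $D$. For a function field of $X$, it is exactly the assertion of the theorem for $n=1$ at a generic point.

We record a standard consequence of (F2).

**Lemma 1.** *The map $W_n\Omega_A^q\to W_n\Omega^q_K$ is injective. If $y\in\Omega^q_K$ and $\underline p^sy\in W_{s+1}\Omega_A^q$, then $y\in\Omega^q_A$.*

*Proof.* Call a sheaf torsion-free if its value on $A$ injects into its value on $K$. By (F2), $W_n\Omega^q$ is an iterated extension of locally free modules, so it is torsion-free. The image of $\underline p^s$ is $V^sF^sW_{s+1}\Omega^q=V^sZ_s^q$. Its cokernel is therefore an iterated extension of $\Omega^q/Z^q_s$, $\Omega^{q-1}/Z^{q-1}_s$ and $W_s\Omega^q$, and is torsion-free too. Hence $\underline p^sy=\underline p^sy'$ for some $y'\in\Omega_A^q$. Since $\underline p^s$ is injective, $y=y'$. ∎

From now on we compute inside $W_n\Omega^*_K$.

## 3. Logarithmic forms with coefficients in an ideal

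**Lemma 2.** *Let $I\subset\mathfrak m$ be an ideal, and let $\theta$ be a derivation of $A$ with $\theta^p=\theta$ and $\theta I\subset I$. Every $b\in I$ can be written as*

$$b=\frac{\theta u}{u}+y,\qquad u\in1+I,\quad y\in I,\quad\theta y=0,$$

*in such a way that every derivation of $A$ which commutes with $\theta$ and kills $b$ also kills $u$.*

*Proof.* View elements of $A$ as multiplication operators, and put $\nabla=\theta-b$. Then $[\nabla,a]=\theta(a)$ for $a\in A$. In characteristic $p$ we have $\operatorname{ad}(\nabla^p)=(\operatorname{ad}\nabla)^p$, so $[\nabla^p,a]=\theta^p(a)=\theta(a)$. Thus $\nabla^p-\nabla$ is $A$-linear, that is, it is multiplication by some $c\in A$. Evaluating at $1$ gives $c\in I$, since $\nabla(1)=-b$ and $\nabla I\subset I$. Also $\theta(c)=[\nabla,\nabla^p-\nabla]=0$.

By Hensel's lemma there is $y\in\mathfrak m$ with $y-y^p=c$. Then $y=c/(1-y^{p-1})\in I$ and $\theta y=\theta c=0$. So $y$ commutes with $\nabla$, and $\nabla_1=\nabla+y$ satisfies

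$$\nabla_1^p-\nabla_1=c+y^p-y=0 .$$

Put $u=1-\nabla_1^{p-1}(1)$. Since $\nabla_1(1)\in I$ and $\nabla_1I\subset I$, we have $u\in1+I$. Moreover $\nabla_1u=0$, which says that $\theta u=(b-y)u$.

Finally, let $\delta$ be a derivation that commutes with $\theta$ and kills $b$. It commutes with $\nabla$, so $\delta y=\delta c=0$. Hence it commutes with $\nabla_1$, and $\delta u=0$. ∎

Let $x_1,\dots,x_N\in A$ be *coordinates*, meaning that the $dx_j$ form a basis of $\Omega^1_A$. They need not be units. Put

$$\theta_j=x_j\frac{\partial}{\partial x_j},\qquad e_j=\operatorname{dlog}x_j,\qquad e_J=\bigwedge_{j\in J}e_j\quad(J\subset\{1,\dots,N\}).$$

The $\theta_j$ commute and satisfy $\theta_j^p=\theta_j$, as one checks on the coordinates. The $e_J$ form a $K$-basis of $\Omega^*_K$, and "coefficients" will always refer to this basis.

Let $\theta_j$ act on forms coefficientwise, and let $\iota_j$ be the contraction with $\iota_je_l=\delta_{jl}$. Since $d=\sum_le_l\wedge\theta_l$, the operator $\theta_j$ commutes with $d$, and we have Cartan's formula

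$$\theta_j=d\iota_j+\iota_jd. \tag{1}$$

**Proposition 3.** *Let $I\subset\mathfrak m$ be an ideal stable under all $\theta_j$. Every $\omega\in\Omega^q_{K,\log}$ with coefficients in $I$ can be written as*

$$\omega=\sum_{|J|=q-1}\operatorname{dlog}u_J\wedge e_J,\qquad u_J\in1+I. \tag{2}$$

*Proof.* The forms (2) make up a group. They are logarithmic, and they have coefficients in $I$ because $\operatorname{dlog}u=\sum_lu^{-1}\theta_l(u)e_l$. We may therefore subtract them from $\omega$. We do so to achieve $\theta_1\omega=\dots=\theta_j\omega=0$, successively for $j=1,\dots,N$.

Suppose that $\theta_l\omega=0$ for $l<j$, and write $\iota_j\omega=\sum_{J\not\ni j}b_Je_J$. The $b_J$ lie in $I$ and are killed by $\theta_l$ for $l<j$. Lemma 2 gives

$$b_J=\frac{\theta_ju_J}{u_J}+y_J,\qquad u_J\in1+I,\quad\theta_jy_J=0,\quad\theta_lu_J=0\ \ (l<j).$$

The form $\omega'=\omega-\sum_{J\not\ni j}\operatorname{dlog}u_J\wedge e_J$ is still killed by $\theta_l$ for $l<j$, and $\iota_j\omega'=\sum y_Je_J$ is killed by $\theta_j$. Logarithmic forms are closed, so (1) gives

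$$\theta_j^2\omega'=\theta_jd\iota_j\omega'=d\theta_j\iota_j\omega'=0 .$$

Hence $\theta_j\omega'=\theta_j^p\omega'=0$. This completes step $j$.

After $N$ steps we have $\omega=\sum a_Je_J$ with $a_J\in I$ and $da_J=0$. So $a_J=c_J^p$ with $c_J\in K$. Modulo exact forms,

$$C^{-1}\Big(\sum c_Je_J\Big)=\omega=C^{-1}\omega .$$

By Cartier's theorem $C^{-1}$ is injective, so $c_J=a_J$. Thus $a_J^p=a_J$, and $a_J\in\mathbb F_p\cap I=0$. ∎

The proposition also reduces the known case $P\notin D$ to the case of fields.

**Corollary 4.** *The group $\Omega^q_{A,\log}$ is generated by the forms $\operatorname{dlog}a_1\wedge\dots\wedge\operatorname{dlog}a_q$ with $a_j\in A^\times$.*

*Proof.* We use induction on $\dim A$. Dimension $0$ is (F4). Otherwise, let $t$ be a local equation of a smooth hypersurface through $P$. Choose coordinates with $x_1=t$ and $x_2,\dots,x_N$ units, adding $1$ to a coordinate if necessary.

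Let $\omega\in\Omega^q_{A,\log}$. Apply the induction hypothesis to $A/t$, lift the units, and subtract. We may then assume that $\omega$ vanishes in $\Omega^q_{A/t}$, so that its coefficients lie in $tA$. Proposition 3 applies with $I=tA$.

It remains to rewrite $\operatorname{dlog}u\wedge\operatorname{dlog}t$ for $u\in1+tA$. The group $1+tA$ is generated by the $1+at$ with $a\in A^\times$: if $a\in\mathfrak m$, use $(1+at)(1+t)=1+(1+a+at)t$. For a unit $a$ we have

$$\operatorname{dlog}(1+at)\wedge\operatorname{dlog}t=-\operatorname{dlog}(1+at)\wedge\operatorname{dlog}a. \qquad∎$$

## 4. Vanishing along one component

Part (b) of the next lemma is the implication that [Re] takes from [RR, Lemma 8.11]. We prove it directly.

**Lemma 5.** *Let $t$ be a local equation of a smooth hypersurface through $P$. Let $r\ge1$, $i\ge0$ and $m=\lceil r/p^i\rceil$.*

*(a) For every $n$, the ideal $\mathcal N_n(t^r)$ contains $p^i[t]^m$. If $p^{i+1}\nmid r$, it also contains $p^i[t]^m\operatorname{dlog}[t]$.*

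*(b) Let $z\in\Omega^q_A$ satisfy $\underline p^iz\in\mathcal N_{i+1}(t^r)$. Then $z\in t^m(\Omega_A^q+\operatorname{dlog}t\wedge\Omega_A^{q-1})$. If $p^{i+1}\mid r$, then $z\in t^m\Omega^q_A$.*

*Proof.* (a) We may assume $n>i$. Since $p^i=V^iF^i$,

$$p^i[t]^m=V^i[t^{p^im}],\qquad p^i[t]^m\operatorname{dlog}[t]=V^i\big([t]^{p^im-1}d[t]\big).$$

The first element lies in $\mathcal N_n(t^r)$, and so does the second if $p^im>r$. If $p^im=r$ and $p^{i+1}\nmid r$, then $p\nmid m$, and the second element is $m^{-1}d$ of the first.

(b) By (F1), $\mathcal N_{i+1}(t^r)$ is generated by the $V^s[t^rc]$ with $s\le i$ and their differentials. Since $r>p^s(m-1)$, we can write $V^s[t^rc]=[t]^{m-1}w$ with $w=V^s[tc']$ and $c'\in A$. Then

$$dV^s[t^rc]=[t]^{m-1}\big(dw+(m-1)\,w\operatorname{dlog}[t]\big).$$

The three elements $w$, $dw$ and $w\operatorname{dlog}[t]=V^s([c']\,d[t])$ lie in $\mathcal N_{i+1}(t)$. Therefore

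$$\mathcal N_{i+1}(t^r)\subset[t]^{m-1}\mathcal N_{i+1}(t).$$

So $y=t^{1-m}z$ satisfies $\underline p^iy=[t]^{1-m}\underline p^iz\in\mathcal N_{i+1}(t)$. By Lemma 1, $y\in\Omega_A^q$. Since $\underline p^i$ is injective for $A/t$, the form $y$ vanishes in $\Omega^q_{A/t}$. Thus $y\in t\Omega_A^q+dt\wedge\Omega_A^{q-1}$, which is the first assertion.

Now suppose that $p^{i+1}\mid r$. Then $V^s[t^rc]=[t]^{r/p^s}V^s[c]$. The integer $r/p^s$ is divisible by $p^{i+1-s}$, so it kills $V^s[c]\in W_{i+1}(A)$. The Leibniz rule therefore gives $dV^s[t^rc]=[t]^{r/p^s}dV^s[c]$. As $r/p^s\ge m$, we get

$$\mathcal N_{i+1}(t^r)\subset[t]^mW_{i+1}\Omega_A^* .$$

Now apply Lemma 1 to $t^{-m}z$. ∎

## 5. Proof of the theorem

We compare the stalks at $P$. Choose coordinates $t_1,\dots,t_N$ such that $t_1,\dots,t_h$ are equations of the components of $D$ through $P$. Let $r_1,\dots,r_h$ be their multiplicities; $h=0$ is allowed. Put

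$$f_i=\prod_{\alpha\le h}t_\alpha^{\lceil r_\alpha/p^i\rceil},\qquad S_i=\{\alpha\le h:\ p^{i+1}\nmid r_\alpha\},\qquad\mathcal N_n=W_n\Omega_A^*\cap\bigcap_{\alpha\le h}\mathcal N_n(t_\alpha^{r_\alpha}).$$

The stalk of the left side is $H_n=W_n\Omega^q_{A,\log}\cap\mathcal N_n$.

The stalk of $j_{i*}\mathcal O^\times_{U_i}$ is generated by $A^\times$ and the $t_\alpha$ with $\alpha\in S_i$. So the stalk of the right side is the group $G_n\subset W_n\Omega^q_K$ generated by the forms

$$p^i\operatorname{dlog}[u]\operatorname{dlog}[v_2]\cdots\operatorname{dlog}[v_q], \tag{3}$$

where $0\le i<n$, $u\in A^\times\cap(1+f_iA)$ and $v_l\in A^\times\cup\{t_\alpha:\alpha\in S_i\}$. Neither $f_i$ nor $S_i$ depends on $n$, so restriction maps $G_n$ onto $G_{n-1}$.

### The inclusion $G_n\subset H_n$

Let $S\subset S_i$ and $\sigma=\prod_{\alpha\in S}\operatorname{dlog}[t_\alpha]$. Put $m_\alpha=\lceil r_\alpha/p^i\rceil\ge1$. Then $[f_i]\sigma$ is a product with one factor for each $\alpha\le h$: the factor is $[t_\alpha]^{m_\alpha}\operatorname{dlog}[t_\alpha]$ if $\alpha\in S$, and $[t_\alpha]^{m_\alpha}$ otherwise. All these factors lie in $W_n\Omega^*_A$. By Lemma 5(a), $p^i$ times the $\alpha$-th factor lies in $\mathcal N_n(t_\alpha^{r_\alpha})$. Hence

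$$p^i[f_i]\sigma\in\mathcal N_n\quad\text{for every }n. \tag{4}$$

For $u$ as in (3), the Witt vector $[u]-1$ vanishes in $W_n(A/f_i)$. So $[u]-1=\sum_sV^s[f_ic_s]$ with $c_s\in A$. Using $d\sigma=0$, $F\sigma=\sigma$ and (4), we obtain

$$p^i\operatorname{dlog}[u]\cdot\sigma=[u]^{-1}\sum_sdV^s\big([c_s]\cdot p^i[f_i]\sigma\big)\in\mathcal N_n .$$

Every nonzero generator (3) is, up to sign, such a form multiplied by dlog's of units. So it lies in $\mathcal N_n$. The same expression at level $n+1$ is a lift in $W_{n+1}\Omega_A^q$, and $F$ maps this lift to the given generator. Thus the generator is killed by $C^{-1}-1$, and it lies in $H_n$.

### The inclusion $H_n\subset G_n$

We use induction on $n$, starting from $H_0=G_0=0$. Put $i=n-1$ and let $\omega\in H_n$. Its restriction lies in $H_{n-1}=G_{n-1}$. After subtracting an element of $G_n\subset H_n$, we may assume that this restriction is zero. By (F3), $\omega=\underline p^iz$ with $z\in\Omega^q_{A,\log}$.

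If $P\notin D$, Corollary 4 finishes the proof. So let $P\in D$, and put $I=f_iA\subset\mathfrak m$. Take the coordinates

$$x_j=x_j^{(i)}=\begin{cases}t_j&\text{if }j\in S_i\text{ or }t_j\in A^\times,\\ 1+t_j&\text{otherwise.}\end{cases}$$

Thus $x_j$ is a unit for $j\notin S_i$. We check the two hypotheses of Proposition 3, again writing $m_\alpha=\lceil r_\alpha/p^i\rceil$.

* *The ideal $I$ is stable under all $\theta_j$.* For $j\in S_i$ we have $\theta_jf_i=m_jf_i$. For $j\notin S_i$ the exponent of $t_j$ in $f_i$ is divisible by $p$, so $\theta_jf_i=0$.
* *The coefficients of $z$ lie in $I$.* Elements of $\Omega^*_A$ have coefficients in $A$, and $\operatorname{dlog}t_\alpha=e_\alpha$ for $\alpha\in S_i$. Apply the first assertion of Lemma 5(b) for $\alpha\in S_i$ and the second for the other $\alpha\le h$. Each coefficient of $z$ is then divisible by every $t_\alpha^{m_\alpha}$. The $t_\alpha$ are pairwise non-associate primes of $A$, so each coefficient is divisible by $f_i$.

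Proposition 3 gives $z=\sum_J\operatorname{dlog}u_J\wedge e_J$ with $u_J\in1+f_iA$. Therefore

$$\omega=p^i\sum_J\operatorname{dlog}[u_J]\prod_{j\in J}\operatorname{dlog}[x_j]\in G_n .$$

This proves $H_n=G_n$. Restriction is surjective on the groups $H_n$ because it is so on the groups $G_n$. ∎

**Normal form.** At a point $P\in D$, the same induction writes every germ of $W_n\Omega^q_{(X,-D),\log}$ as

$$\sum_{i=0}^{n-1}\ \sum_{|J|=q-1}p^i\operatorname{dlog}[u_{i,J}]\prod_{j\in J}\operatorname{dlog}[x_j^{(i)}],\qquad u_{i,J}\in1+f_iA. \tag{5}$$

Indeed, at each level one lifts the expression already found without changing its entries. The coordinates $x_j^{(i)}$ do not depend on the germ.
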